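# A short proof of the structure theorem for derivations on measurable operators of type I

Claude

*Autonomous unpublished manuscript*

**Abstract.** Albeverio, Ayupov and Kudaybergenov described all derivations of the algebras $LS(M)$, $S(M)$, $S(M,\tau)$ and $S_0(M,\tau)$ over a type I von Neumann algebra $M$. We give one short proof for all four algebras, with no separability assumption. The finite truncations of the implementing operator are written down explicitly, and the Banach–Steinhaus theorem bounds them. No earlier theorem about derivations is used.

## 1. Introduction

### The theorem

Let $M$ be a type I von Neumann algebra with center $Z$ and a faithful normal semifinite trace $\tau$. Such a trace always exists. Let $A$ be one of the algebras
$$S_0=S_0(M,\tau)\ \subset\ S(M,\tau)\ \subset\ S(M)\ \subset\ L=LS(M)$$
of $\tau$-compact, $\tau$-measurable, measurable and locally measurable operators. Write $Z(A)$ for its center. Derivations are complex linear and are not assumed continuous. Put $\operatorname{ad}a(x)=[a,x]=ax-xa$.

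Let $f_nM$ be the type I$_n$ summand of $M$, for $n\in\mathbb N$, and put $f=\sum_n f_n$. Fix any $n\times n$ matrix units $e^n_{ij}$ identifying $f_nM$ with $M_n(f_nZ)$. For $x\in A$ we have
$$f_nx=\sum_{i,j}x^n_{ij}e^n_{ij},\qquad x^n_{ij}=\sum_k e^n_{ki}\,x\,e^n_{jk}\in Z(A)$$
(see Section 2). A derivation $\delta$ of $Z(A)$, applied entrywise, gives a derivation
$$D_\delta:A\to fL,\qquad f_nD_\delta(x)=\sum_{i,j}\delta(x^n_{ij})\,e^n_{ij}.$$

**Theorem** ([1, Theorems 2.7, 3.6, 4.4 and 5.10]). *The derivations $D:A\to A$ are exactly the maps*
$$D=\operatorname{ad}a+D_\delta ,$$
*where $\delta$ is a derivation of $Z(A)$ with $\delta=f\delta$, and*

- *$a\in A$ if $A$ is $LS(M)$, $S(M)$ or $S(M,\tau)$;*
- *$a\in S(M,\tau)$ if $A=S_0(M,\tau)$.*

*Both $\delta$ and $\operatorname{ad}a$ are determined by $D$. In particular, if $M$ is of type I$_\infty$, then every derivation of the first three algebras is inner, and every derivation of $S_0(M,\tau)$ is implemented by an element of $S(M,\tau)$.*

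### Earlier proofs

The original proof [1] treats the four algebras in turn. It rests on two earlier theorems about $Z$-linear derivations [2, 3] and on the theory of Kaplansky–Hilbert modules. It also uses a result on cyclic sets and the diagonalization of matrices of measurable functions.

Ber, de Pagter and Sukochev [4] treat all four algebras for $M=L^\infty(\nu)\,\overline\otimes\,B(H)$, with $\nu$ $\sigma$-finite and $H$ separable, by developing a theory of algebras of operator-valued functions. They also simplified two steps for general algebras. A commutator estimate moves an implementing operator from $L$ into a solid subalgebra containing $M$ [4, Lemma 6.16 and Proposition 6.17]. A fractional-part argument gives $Z$-linearity when $M$ is properly infinite and contained in the domain [5, Section 4]. Neither step produces the implementing operator.

The type I$_\infty$ case also follows from results for all properly infinite algebras, due to Ber, Chilin and Sukochev [6, 7] and, for $S_0$, to Ayupov and Kudaybergenov [8]. These proofs establish automatic continuity, construct large corners on which the derivation is bounded, and assemble operators implementing it on those corners.

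### What is new

The theorem is not new; the contribution is its proof. The main new step is Proposition 3, which constructs the implementing operator directly from the identity
$$a_Fy=p_F\Delta(y)e .$$
The left side is continuous in $y$, and the right side is bounded in $F$, so Banach–Steinhaus applies. This replaces the theorems of [2, 3], the function-space theory of [4], and, for type I, the continuity and corner arguments of [6–8]. Even the innerness of bounded derivations is not needed.

The construction evaluates the derivation only on $\tau$-compact operators. It therefore covers the nonunital algebra $S_0$ together with the other three.

Several ideas are borrowed, and all are proved here in the form needed. Recovering an operator from the action of a derivation on a left ideal is classical; compare [9, 10]. Lemma 2(a),(b) is standard and appears in [1, 5]. Lemma 2(c) is a weighted form of the fractional-part argument of [5]. Lemma 4 reproves [1, Lemma 4.2]. Lemma 6 is a streamlined form of the integer-valued median argument of [4].

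## 2. Preliminaries

Write $E_h(J)$ for the spectral projections of a self-adjoint $h$, and $c(q)$ for the central support of a projection $q$. We use the following standard background.

**Projections** [11, Chapters 6 and 8]. We use the comparison theorem, additivity of $\precsim$, Kaplansky's formula, and the faithful normal center-valued trace of a finite algebra. If $e$ is abelian, then $eMe=Ze$, and $e\precsim q$ whenever $c(e)\le c(q)$. As $M$ is of type I, every central projection is the central support of an abelian one.

Every nonzero central projection dominates a nonzero central $w$ for which there are an abelian projection $e$ and partial isometries $(v_i)_{i\in I}$ with
$$v_i^*v_i=e,\qquad p_i:=v_iv_i^*\ \text{ mutually orthogonal},\qquad \sum_{i\in I}p_i=w,\qquad \tau(e)<\infty. \tag{1}$$
Indeed, take a homogeneous summand. By semifiniteness, its abelian projection $e$ has a nonzero subprojection of finite trace. This has the form $ze$ with $z$ central, and we cut down by $z$. The set $I$ is finite exactly when $w\le f$, and then $\tau(w)<\infty$.

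**Measurable operators** [12–15]. The four algebras are $*$-algebras and $M$-bimodules, and $S_0$ is an ideal of $S(M,\tau)$. The three larger ones contain $M$ and are *solid*: if $0\le h\le k$ in $L$ and $k$ belongs to the algebra, then so does $h$. The center $Z(L)$ consists of the operators affiliated with $Z$. For every central partition of unity $(z_\alpha)$ we have $L\cong\prod_\alpha z_\alpha L$.

For $x\in L$ and $r>0$ put $d_r(x)=\tau(E_{|x|}(r,\infty))$. Then:

- $x\in S(M)$ if and only if $E_{|x|}(r,\infty)$ is a finite projection for some $r$.
- $x\in S(M,\tau)$ if and only if $d_r(x)<\infty$ for some $r$. In that case $d_r(x)\to0$ as $r\to\infty$.
- $x\in S_0$ if and only if $d_r(x)<\infty$ for all $r$. This holds if the left or right support of $x$ has finite trace.

We have $d_r(uxv)\le d_r(x)$ for contractions $u,v\in M$. The sets $\{x:d_r(x)\le\varepsilon\}$ form a base at zero for the measure topology on $S(M,\tau)$, which is a Hausdorff vector topology. A set is bounded in this topology if $d_r\to0$ uniformly on it as $r\to\infty$.

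If $b\in L$ and $y\in M$ is a partial isometry, then
$$yy^*\le E_{|b|}(s,\infty)\quad\Longrightarrow\quad d_r(by)=\tau(y^*y)\quad\text{for }0<r<s. \tag{2}$$
This holds because $|by|^2=y^*|b|^2y$ is supported by $y^*y$ and dominates $s^2y^*y$.

**Banach–Steinhaus theorem** [16, Theorem 2.6]. A pointwise bounded family of continuous linear maps from a Banach space into a topological vector space is equicontinuous. The target need not be locally convex.

The next lemma is well known.

**Lemma 1.** *For $x\in L$, the central projections $z$ with $zx\in M$ have supremum $1$.*

*Proof.* By the definition of $L$ we may assume $x\in S(M)$. The projections $q_n=E_{|x|}(n,\infty)$ decrease to $0$, and some $q_N$ is finite. Choose an abelian $e\le q_N$ with $c(e)=\inf_n c(q_n)$. Then $e\precsim q_n$ for all $n\ge N$. The center-valued trace $T$ of $q_NMq_N$ gives $T(e)\le T(q_n)\downarrow0$, so $e=0$. Thus $1-c(q_n)\uparrow1$, and $\|(1-c(q_n))x\|\le n$. ∎

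In particular, an element of $L$ commuting with $M$ is central. This applies to the entries $x^n_{ij}$, which commute with $Z$ and with the matrix units. Next, note the identity
$$[b,u]\,y=[b,uy]-u[b,y]\qquad(b\in L,\ u\in M,\ y\in S_0). \tag{3}$$
If $b$ commutes with $S_0$, then $[b,u]$ annihilates all projections of finite trace and so vanishes. Hence $Z(A)=A\cap Z(L)$.

**Lemma 2.** *Let $C$ be $A$ or $Z(A)$, and let $\Delta:C\to L$ be a derivation.*

(a) *$\Delta(zx)=z\Delta(x)$ for all $x\in C$ and all projections $z\in Z$.*

(b) *If $p\in C$ is a projection, then $p\Delta(p)p=0$. If $x\in C$ commutes with $p$, then $p\Delta(xp)p=p\Delta(x)p$.*

(c) *Let $p_1,p_2,\dots\in C$ be orthogonal projections of finite trace, and let $t_1,t_2,\dots\in Z$ be self-adjoint. There is $x\in C$ with*
$$p_n\Delta(x)p_n=n\,p_n\Delta(t_np_n)p_n\qquad\text{for all }n.$$

*Proof.* (a) Polar decomposition gives $x=x_1x_2$ with $x_1=u|x|^{1/2}$ and $x_2=|x|^{1/2}$ in $C$. By the Leibniz rule, $\Delta(zx)=\Delta(zx_1\cdot zx_2)\in zL$. Likewise $\Delta((1-z)x)\in(1-z)L$, and (a) follows.

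(b) Expand $\Delta(p^2)$ and $\Delta(xp)$, and multiply by $p$ on both sides.

(c) Put
$$x=\sum_{n\ge1}\frac1n\bigl(n^2t_n-\lfloor n^2t_n\rfloor\bigr)p_n .$$
The $n$-th term has norm at most $1/n$, so $x\in S_0$. If the $p_n$ are central, so is $x$. Thus $x\in C$. The integer part $\lfloor n^2t_n\rfloor$ is a finite linear combination of central projections, so (a) and (b) give $p_n\Delta(\lfloor n^2t_n\rfloor p_n)p_n=0$. Therefore
$$p_n\Delta(x)p_n=p_n\Delta(xp_n)p_n=n\,p_n\Delta(t_np_n)p_n.\qquad∎$$

## 3. The implementing operator

**Proposition 3.** *Let $\Delta:A\to L$ be a derivation that vanishes on $fZ(A)$. Then $\Delta=\operatorname{ad}a$ for some $a\in L$.*

*Proof.* It suffices to find, under any given nonzero central projection, a nonzero central projection $z$ and an element $a\in zL$ with $z\Delta=\operatorname{ad}a$. A maximal orthogonal family of such projections then has sum $1$, and the corresponding elements combine to an element of $L$.

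By Lemma 2(a) we may therefore pass to a central summand and assume that (1) holds with $w=1$. Note that $Le$ and $eL$ lie in $S_0\subset A$.

**Step 1: $e\Delta(s)e=0$ for all $s\in eLe$.**

By Lemmas 1 and 2(a) it is enough to treat $s\in eMe$. By linearity we may take $s=te$ with $t\in Z$ self-adjoint.

If $I$ is finite, then $f=1$ and $\tau(1)<\infty$. So $t\in fZ(A)$, and Lemma 2(b) gives $e\Delta(te)e=e\Delta(t)e=0$.

If $I$ is infinite, regard $\mathbb N$ as a subset of $I$. Applying the Leibniz rule to $te=v_n^*(tp_n)v_n$ gives
$$e\Delta(te)e=v_n^*\Delta(tp_n)v_n+t\bigl(e\Delta(v_n^*)v_n+v_n^*\Delta(v_n)e\bigr).$$
The bracket equals $e\Delta(e)e=0$. Lemma 2(c), with all $t_n=t$, now yields $x\in A$ such that
$$v_n^*\Delta(x)v_n=n\,e\Delta(te)e\qquad\text{for all }n.$$
If $z$ is a central projection with $z\Delta(x)$ bounded, then $\|ze\Delta(te)e\|\le\|z\Delta(x)\|/n$ for all $n$. By Lemma 1, $e\Delta(te)e=0$.

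**Step 2: the truncations.**

For finite $F\subset I$ put
$$p_F=\sum_{i\in F}p_i,\qquad a_F=-\sum_{i\in F}v_i\Delta(v_i^*).$$
Then $a_F=p_Fa_G$ for $F\subset G$. In particular $a_F=p_Fa_F\in S_0$. For $y\in Le$, Step 1 gives
$$0=e\Delta(v_i^*y)e=e\Delta(v_i^*)y+v_i^*\Delta(y)e .$$
Multiplying on the left by $v_i$ and summing over $F$, we obtain
$$a_Fy=p_F\Delta(y)e\qquad(y\in Le). \tag{4}$$

**Step 3: a uniform bound.**

Consider the maps $y\mapsto a_Fy$ from the Banach space $Me$ into $S(M,\tau)$. Each is continuous, since $d_r(a_Fy)\le d_{r/\|y\|}(a_F)$ for $y\neq 0$. They are pointwise bounded, since $\Delta(y)e\in S_0$ and (4) gives $d_r(a_Fy)\le d_r(\Delta(y)e)$. By Banach–Steinhaus there is $r>0$ such that
$$d_r(a_Fy)\le\tfrac12\tau(e)\qquad\text{for all }F\text{ and all }y\in Me\text{ with }\|y\|\le1. \tag{5}$$

Let $c_F$ be the central support of $E_{|a_F|}(2r,\infty)$. Equivalently, $1-c_F$ is the largest central projection on which $a_F$ has norm at most $2r$. Since $a_F=p_Fa_G$ for $F\subset G$, the projections $c_F$ increase with $F$.

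The projection $ec_F$ is abelian with central support $c_F$. So there is a partial isometry $y\in Me$ with $y^*y=ec_F$ and $yy^*\le E_{|a_F|}(2r,\infty)$. By (2) and (5),
$$\tau(ec_F)=d_r(a_Fy)\le\tfrac12\tau(e).$$
Put $z=1-\sup_Fc_F$. By normality, $\tau(ez)\ge\frac12\tau(e)>0$. Thus $z\ne0$, and $\|za_F\|\le2r$ for all $F$.

**Step 4: the limit.**

Let $a\in zM$ be a weak operator cluster point of the bounded net $(za_F)$. Then $p_Fa=za_F$ for every $F$. Since $p_F\uparrow1$, (4) gives $ay=z\Delta(y)e$ for all $y\in Le$. Hence, for $x\in A$ and $i\in I$,
$$[a,x]v_i=a(xv_i)-x(av_i)=z\bigl(\Delta(xv_i)-x\Delta(v_i)\bigr)e=z\Delta(x)v_i .$$
As $\sum_iv_iv_i^*=1$, we conclude that $[a,x]=z\Delta(x)$. ∎

## 4. Passing to the smaller algebras

Proposition 3 is all that is needed for $A=L$. For the other algebras we must check that $D_\delta$ preserves $A$, and that $a$ can be chosen in the stated algebra.

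**Lemma 4.** *For every derivation $\delta$ of $Z(A)$ we have $D_\delta(A)\subset A$.*

*Proof.* Since $f$ is finite, $fL\subset S(M)$. So we may assume that $A$ is $S(M,\tau)$ or $S_0$.

Call a central projection $w$ *active* if $0<\tau(w)<\infty$ and $|\delta(tw)|\ge w$ for some self-adjoint $t\in Z$. By Lemma 2(a), finite orthogonal sums of active projections are active. Let $z\le f$ be the sum of a maximal orthogonal family of active projections.

Suppose $\tau(z)=\infty$. Grouping members of the family gives orthogonal active projections $w_1,w_2,\dots$ with $\tau(w_n)\ge1$. Lemma 2(c) yields $x\in Z(A)$ with $|\delta(x)|w_n\ge nw_n$ for all $n$. Then $d_r(\delta(x))\ge1$ for all $r$, contradicting $\delta(x)\in S(M,\tau)$. Hence $\tau(z)<\infty$.

Suppose $(f-z)\delta(\lambda)\ne0$ for some self-adjoint $\lambda\in Z(A)$. By the spectral theorem and (1), there are $\varepsilon>0$ and a nonzero central projection $w\le f-z$ of finite trace such that $\lambda w$ is bounded and $|\delta(\lambda)|w\ge\varepsilon w$. Then $w$ is active, with $t=\lambda w/\varepsilon$. This contradicts maximality.

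Thus $f\delta=z\delta$, and $D_\delta(A)\subset zL\subset S_0\subset A$. ∎

**Lemma 5.** *If $b\in L$ and $bS_0\subset S_0$, then $b\in S(M,\tau)$.*

*Proof.* Otherwise every $E_n=E_{|b|}(n^2,\infty)$ has infinite trace. For a projection $q$ of finite trace, $E_n\wedge(1-q)$ also has infinite trace, because $E_n-E_n\wedge(1-q)\precsim q$. By semifiniteness we can therefore choose, inductively, orthogonal projections $q_n\le E_n$ with $1\le\tau(q_n)<\infty$.

Put $x=\sum_n q_n/n\in S_0$. For $n>r$, (2) gives
$$d_r(bx)\ge d_r(bxq_n)=d_{nr}(bq_n)=\tau(q_n)\ge1 .$$
So $bx\notin S(M,\tau)$, a contradiction. ∎

**Lemma 6.** *Let $B$ be a solid $*$-subalgebra of $L$ containing $M$. If $a\in L$ and $[a,M]\subset B$, then $a-m\in B$ for some $m\in Z(L)$.*

*Proof.* The hypothesis passes to $a^*$, so we may assume $a=a^*$.

First let $h\in L$ be self-adjoint with $[h,M]\subset B$, and let $h_+$ be its positive part. We claim that
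$$E_h(0,\infty)\precsim E_h(-\infty,0]\quad\Longrightarrow\quad h_+\in B. \tag{6}$$
Indeed, take $v\in M$ with $v^*v=E_h(0,\infty)$ and $vv^*\le E_h(-\infty,0]$. Then $v^*hv\le0$, so
$$0\le h_+\le h_+-v^*hv=v^*[v,h]\in B.$$

For $k\in\mathbb Z$ let $z_k$ be the largest central projection with
$$z_kE_a(k,\infty)\precsim z_kE_a(-\infty,k].$$
It exists by additivity of $\precsim$. By the comparison theorem, the reverse relation holds on $1-z_k$. The $z_k$ increase with $k$. On a central summand where $a$ is bounded, $z_k$ equals $1$ for large $k$ and $0$ for large $-k$. So Lemma 1 shows that the projections $z_k-z_{k-1}$ sum to $1$. Put
$$m=\sum_{k\in\mathbb Z}k\,(z_k-z_{k-1})\in Z(L),\qquad b=a-m .$$
The projection $z_k-z_{k-1}$ lies under both $z_k$ and $1-z_{k-1}$. Summing the corresponding comparisons over $k$ gives
$$E_b(0,\infty)\precsim E_b(-\infty,0],\qquad E_b(-\infty,-1]\precsim E_b(-1,\infty).$$
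Thus (6) applies to $h=b$ and to $h=-1-b$, and both $b_+$ and $(-1-b)_+$ lie in $B$. The operator $b-b_++(-1-b)_+$ has spectrum in $[-1,0]$, so it lies in $M$. Hence $b\in B$. ∎

## 5. Proof of the theorem

**Existence.** Let $D$ be a derivation of $A$. For $\lambda\in Z(A)$ and $x\in A$,
$$[D(\lambda),x]=D([\lambda,x])-[\lambda,D(x)]=0 .$$
So $\delta=D|_{Z(A)}$ is a derivation of $Z(A)$. By Lemma 2(a), $D_\delta$ restricts to $f\delta$ on $Z(A)$, and $D-D_\delta$ vanishes on $fZ(A)$. Proposition 3 gives $a\in L$ with
$$D=\operatorname{ad}a+D_\delta .$$
Restricting this equality to $Z(A)$ shows that $\delta=f\delta$. By Lemma 4, $[a,A]\subset A$.

If $A$ is one of the three larger algebras, then $[a,M]\subset A$, and we put $B=A$. If $A=S_0$, then (3) gives $[a,u]S_0\subset S_0$ for all $u\in M$. Lemma 5 then gives $[a,M]\subset S(M,\tau)$, and we put $B=S(M,\tau)$. In either case, Lemma 6 lets us replace $a$ by an element of $B$ without changing $\operatorname{ad}a$.

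**Uniqueness.** In any decomposition as in the theorem, restriction to $Z(A)$ gives $\delta=D|_{Z(A)}$. Then $\operatorname{ad}a=D-D_\delta$ is determined as well.

**Converse.** Each $D_\delta$ is a derivation of $A$ by Lemma 4. So is $\operatorname{ad}a$ for $a\in B$, because $A$ is an ideal of $B$.

Finally, if $M$ is of type I$_\infty$, then $f=0$, so $D_\delta=0$ and $D=\operatorname{ad}a$. ∎
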